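\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs,url}

\newcommand{\N}{\mathbb{N}}
\newcommand{\RAlg}{\mathbb{A}}
\newcommand{\code}[1]{\mathtt{#1}}
\newcommand{\stm}{\code{stm}}
\newcommand{\GEO}{\code{GEO}}
\newcommand{\WAIT}{\code{WAIT}}
\newcommand{\PAY}{\code{PAY}}
\newcommand{\While}[2]{\code{while}\ #1\ \code{do}\ \{#2\}}
\newcommand{\If}[3]{\code{if}\ #1\ \code{then}\ #2\ \code{else}\ #3}
\newcommand{\qwp}{\mathsf{qwp}}
\newcommand{\edl}{\mathsf{edl}}
\newcommand{\one}{\underline{1}}
\newcommand{\Test}[1]{\textsc{Test}_{#1}}
\newcommand{\UTest}[1]{\textsc{UTest}_{#1}}
\newcommand{\Cl}{\mathcal{C}}

\begin{document}

\title{On the Hardness of Analyzing Quantum Programs, by a Uniform Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Hardness of Analyzing Quantum Programs, by a Uniform Reduction}
\institute{}
\maketitle

\begin{abstract}
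In this paper, we revisit sixteen decision problems on the expected values and
the (positive) almost-sure termination of Clifford+T programs. Avanzini, Moser,
P\'echoux, and Perdrix proved each of them complete for a level of the
arithmetical hierarchy. We give a short, self-contained proof of the whole
classification. If a register machine executes a marked instruction $N$ times,
then one small program terminates with probability $1-2^{-N}$, and another has
expected output $N$ and expected runtime of order $N+1$. All sixteen lower
bounds follow from this by the same reduction, directly from the definition of
the hierarchy. No previously known complete problem is needed. In particular,
the cofiniteness problem, on which the earlier third-level bounds rest, is
avoided.
\end{abstract}

\section{Introduction}

\subsubsection{Motivations.}
A quantum program that branches on measurement outcomes has a random runtime
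and a random result. Its analysis therefore raises quantitative questions. Does
it stop with probability one? Is its expected runtime finite? Does the mean of
a gate counter stay below a given bound? Each question can be asked for one
input or for all inputs. The main hardness theorem of Avanzini, Moser,
P\'echoux, and Perdrix~\cite[Theorem~1]{AMPP} determines the exact degree of
undecidability of sixteen such problems (Table~\ref{tab:main}).

Its proof is spread over eleven theorems. It reduces from the halting,
universal halting, and cofiniteness problems, and it imports the two reductions
for expected runtime from~\cite{KK}. Yet the table is regular: its right half
is its left half with one more universal quantifier. We give a proof that
explains this.

\begin{figure}[t]
\hrulefill
\begin{align*}
\GEO \triangleq{}& \code{k}:=0;\ \code{t}:=1;\ \code{x}:=\code{tt};\\
 &\While{\code{x}}{\code{k}:=\code{k}+1;\ \code{t}:=2\times\code{t};\
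   \code{x}:=\code{meas}\ \code{q};\ \code{q}\mathrel{{*}{=}}\code{H};\
   \code{x}:=\code{meas}\ \code{q}}\\[2mm]
\WAIT_z \triangleq{}& \GEO;\ \code{init}_z;\\
 &\While{0<\code{k}}{\code{move};\
   \If{\code{beep}}{\code{k}:=\code{k}-1}{\code{skip}}}\\[2mm]
\PAY_z \triangleq{}& \GEO;\ \code{init}_z;\\
 &\While{0<\code{k}}{\code{move};\ \code{k}:=\code{k}-1};\\
 &\code{u}:=0;\
   \While{\code{beep}\wedge\code{u}<\code{t}}{\code{u}:=\code{u}+1}
\end{align*}
\hrulefill
\caption{The programs behind all lower bounds. The loop-free statements
$\code{init}_z$ and $\code{move}$ start and advance a register machine
(Section~\ref{s:machines}).}
\label{fig:programs}
\end{figure}

\subsubsection{Contributions.}
The whole construction is shown in Figure~\ref{fig:programs}. Consider a
machine that runs forever and \emph{beeps} at $N\in\N\cup\{\infty\}$ of its
moves. Both programs first draw $K\geq1$ with probability $2^{-K}$. The program
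$\WAIT$ waits for the $K$-th beep, so it terminates with probability
$1-2^{-N}$. The program $\PAY$ counts to $2^K$ if the $K$-th move is a beep, so
each beep adds exactly $1$ to its expected output. On these programs, the eight
single-input problems ask only whether $N$ is zero or whether $N$ is finite.

Our first contribution is thus a single reduction for all eight problems,
expected runtime included. Our second is to obtain the eight universal problems
from the same reduction. In the earlier third-level arguments, the input $i$ is
a starting position in one fixed sequence of computations. Quantifying over $i$
then says that infinitely many of these computations diverge, and one has to
invoke the $\Sigma^0_3$-completeness of cofiniteness, a theorem usually proved
with movable markers~\cite{Soare}. Here each input selects its own sequence.
The quantifier over inputs is then simply the outermost quantifier of the
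formula being reduced.

We rely on two textbook facts only: algebraic numbers admit exact arithmetic,
and register machines compute all computable functions.

\subsubsection{Related work.}
The language and its semantics come from~\cite{AMPPZ,AMPP}, and a corresponding
cost analysis has been automated in~\cite{MS}. Besides~\cite{AMPP}, the closest
work is the classification for probabilistic programs by Kaminski and
Katoen~\cite{KK}, extended with Matheja~\cite{KKM}. From them we take geometric
sampling, and the St.~Petersburg device of offsetting a probability $2^{-K}$ by
an output or a delay of size $2^K$. In particular, $\PAY$ is a pared-down
relative of their program for expected runtime. Our upper bounds use the
approximation argument of~\cite{KK,AMPP}, stated once for all problems, and
tossing a coin by measurement is as in~\cite{AMPP}.

We borrow the term \emph{beep} from Aaronson~\cite{Aaronson}.
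Lemma~\ref{l:beep} is essentially the standard argument that infinity of a
recursively enumerable set is $\Pi^0_2$-hard~\cite{Soare}. Termination
probabilities are related to left-computable reals in~\cite{BB}. With
nondeterministic choice, which is absent here, positive almost-sure termination
becomes $\Pi^1_1$-complete~\cite{MajS}.

\section{Quantum programming language}

This section recalls the language of~\cite{AMPP}.

\subsection{Syntax}
Variables hold Booleans (identified with $0$ and $1$), natural numbers, or
qubits. Numerical expressions are formed from variables and constants by $+$,
$\times$, and truncated subtraction. Boolean expressions are formed from
variables, $\code{tt}$, $\code{ff}$, and numerical comparisons $=,<$ by
$\neg,\wedge,\vee$. With $\code{e}$ an expression and $\code{b}$ a Boolean
expression, statements are
\begin{align*}
\stm ::={}& \code{skip} \mid \code{x}:=\code{e} \mid \stm;\stm
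  \mid \If{\code{b}}{\stm}{\stm}\\
 &\mid \While{\code{b}}{\stm}
  \mid \overline{\code{q}}\mathrel{{*}{=}}\code{U}
  \mid \code{x}:=\code{meas}\ \code{q}.
\end{align*}
The last two forms apply a gate to a tuple of qubits and measure a qubit. A
statement that uses neither is \emph{classical}.

\subsection{Operational semantics}
A \emph{state} $\sigma=(s,\rho)$ consists of a store $s$ for the classical
variables and a density matrix $\rho$ for the qubits. A \emph{configuration} is
a pair $(\stm,\sigma)$, or a terminal pair $(\downarrow,\sigma)$. One reduction
step acts as follows.
\begin{itemize}
\item The statement $\code{skip}$, an assignment, and a gate application reduce
to $\downarrow$. An assignment updates $s$, and a gate with matrix $U$ replaces
$\rho$ by $U\rho U^\dagger$.
\item Let $M_o$ project $\code{q}$ onto $|o\rangle$, for $o\in\{0,1\}$. With
probability $p_o=\mathrm{tr}(M_o\rho)$, the statement
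$\code{x}:=\code{meas}\ \code{q}$ reduces to $\downarrow$, sets $\code{x}$ to
$o$, and replaces $\rho$ by $M_o\rho M_o/p_o$. Outcomes with $p_o=0$ are
dropped.
\item A conditional reduces to the selected branch. A loop reduces to
$\downarrow$ if its guard is false, and otherwise to its body followed by the
loop.
\item A sequence reduces its first component, where ${\downarrow};\stm$ is read
as $\stm$.
\end{itemize}
Let $\delta_n$ be the distribution reached from $(\stm,\sigma)$ in $n$ steps,
terminal configurations being left unchanged. An \emph{expectation} is a
non-negative function on states.

\begin{definition}\label{d:qwp}
The \emph{weakest pre-expectation} of an expectation $f$ and the \emph{expected
derivation length} are
\begin{align*}
\qwp_\stm(f)(\sigma)&\triangleq
  \sup_n\sum_\tau\delta_n(\downarrow,\tau)\,f(\tau),\\
\edl_\stm(\sigma)&\triangleq
  \sup_n\sum_{m<n}\Bigl(1-\sum_\tau\delta_m(\downarrow,\tau)\Bigr).
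\end{align*}
\end{definition}

By monotone convergence, the first quantity is the mean of $f$ on the terminal
distribution, as in~\cite{AMPP}. For the constant function $\one$ it is the
probability of termination. The second is the mean length of a run, since its
$m$-th summand is the probability that the run has more than $m$ steps.

\section{Quantitative problems and the arithmetical hierarchy}\label{s:problems}

In this section, we state the classification and settle its upper bounds.

\subsection{Computability conventions}
As in~\cite{AMPP}, gates are taken from the Clifford+T set
$\code{I},\code{X},\code{Y},\code{Z},\code{H},\code{S},\code{CNOT},\code{T}$.
We only use that their entries are algebraic and that
$H=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.
Density matrices have algebraic entries, and expectations are computable
functions into the set $\RAlg^+$ of non-negative real algebraic numbers.

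A real algebraic number is encoded by an integer polynomial and an isolating
interval. In this encoding, field operations are computable and comparisons are
decidable~\cite{BPR}. A complex algebraic number is a pair of real ones.

An expectation is given by an algorithm that computes it. As is implicit
in~\cite{AMPP}, problems are classified relative to their legal instances: a
problem lies in a class if some set in that class agrees with it on all legal
instances, and reductions must produce legal instances. Thus one is not asked
to check that the given algorithm is total.

\subsection{Quantitative problems}

\begin{definition}
Let $\mathcal R\in\{<,\leq,=,\geq,>\}$ and $a\in\RAlg^+$. The \emph{standard
problems} are
\begin{align*}
(\stm,\sigma,f,a)\in\Test{\mathcal R}
  &\iff \qwp_\stm(f)(\sigma)\mathrel{\mathcal R}a,\\
(\stm,\sigma,f)\in\Test{\neq\infty}&\iff \qwp_\stm(f)(\sigma)<\infty,\\
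(\stm,\sigma)\in\textsc{Ast}&\iff \qwp_\stm(\one)(\sigma)=1,\\
(\stm,\sigma)\in\textsc{Past}&\iff \edl_\stm(\sigma)<\infty.
\end{align*}
The \emph{universal problems} $\UTest{\mathcal R}$, $\UTest{\neq\infty}$,
$\textsc{UAst}$, and $\textsc{UPast}$ omit $\sigma$ from the instance and
require the condition for every state $\sigma$ of $\stm$. In
$\UTest{\mathcal R}$, the instance contains a computable expectation $g$ in
place of $a$, and the threshold at $\sigma$ is $g(\sigma)$.
\end{definition}

\subsection{Completeness results}
For $n\geq1$, a set is in $\Sigma^0_n$ (respectively $\Pi^0_n$) if it is
defined by $n$ alternating blocks of quantifiers over $\N$, the first being
existential (respectively universal), followed by a decidable predicate.
Completeness refers to computable many-one reductions. For a class $\Cl$, let
$\forall\Cl$ consist of the sets $\{z\mid\forall i.\ (z,i)\in A\}$ with
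$A\in\Cl$. By definition,
\[
\forall\Sigma^0_n=\Pi^0_{n+1}\qquad\text{and}\qquad\forall\Pi^0_n=\Pi^0_n .
\]
In each row of Table~\ref{tab:main}, if the left class is $\Cl$, then the right
class is $\forall\Cl$.

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l@{\quad}c@{\qquad}l@{\quad}c}
\toprule
 & Standard & Class $\Cl$ & Universal & Class $\forall\Cl$\\
\midrule
\emph{Testing}
 & $\Test{>}$    & $\Sigma^0_1$ & $\UTest{>}$    & $\Pi^0_2$\\
 & $\Test{\geq}$ & $\Pi^0_2$    & $\UTest{\geq}$ & $\Pi^0_2$\\
 & $\Test{=}$    & $\Pi^0_2$    & $\UTest{=}$    & $\Pi^0_2$\\
 & $\Test{\leq}$ & $\Pi^0_1$    & $\UTest{\leq}$ & $\Pi^0_1$\\
 & $\Test{<}$    & $\Sigma^0_2$ & $\UTest{<}$    & $\Pi^0_3$\\[1mm]
\emph{Finiteness}
 & $\Test{\neq\infty}$ & $\Sigma^0_2$ & $\UTest{\neq\infty}$ & $\Pi^0_3$\\[1mm]
\emph{Termination}
 & \textsc{Ast}  & $\Pi^0_2$    & \textsc{UAst}  & $\Pi^0_2$\\
 & \textsc{Past} & $\Sigma^0_2$ & \textsc{UPast} & $\Pi^0_3$\\
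\bottomrule
\end{tabular}
\vspace{2mm}
\caption{The sixteen problems and their classes.}\label{tab:main}
\end{table}

The upper bounds hold because both quantities of Definition~\ref{d:qwp} are
suprema of computable sequences. The proofs of this lemma and of the two in the
next section are in the Appendix.

\begin{lemma}[Membership]\label{l:member}
Each problem in Table~\ref{tab:main} belongs to its class.
\end{lemma}

The result we reprove says that none of these bounds can be improved.

\begin{theorem}[{\cite[Theorem~1]{AMPP}}]\label{t:main}
Each problem in Table~\ref{tab:main} is complete for its class.
\end{theorem}

\section{A uniform reduction}\label{s:reduction}

We now turn a formula into a number of beeps, and this number into the
behaviour of a program.

\subsection{From formulas to beeps}\label{s:machines}
A \emph{register machine} has finitely many registers over $\N$ and finitely
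many numbered instructions. Each has the form ``increment $r$ and go to $l$'',
or ``if $r=0$ go to $l$, otherwise decrement $r$ and go to $l'$''. Every
computable function is computed by such a machine~\cite{Minsky}.

A \emph{beeping machine} is a register machine that never halts and has one
marked instruction. A \emph{move} executes one instruction, and it is a
\emph{beep} if that instruction is the marked one. We write
$N(z,i)\in\N\cup\{\infty\}$ for the number of beeps when the machine starts
with $z$ and $i$ in its first two registers and $0$ in the others.

\begin{lemma}[Beeps]\label{l:beep}
For every $\Pi^0_2$ set $B\subseteq\N^2$ there is a beeping machine such that
\[
(z,i)\in B\iff N(z,i)=\infty .
\]
If $B\in\Sigma^0_1$, we can moreover arrange that $N(z,i)=0$ for
$(z,i)\notin B$.
\end{lemma}

To run a beeping machine in our language, take one variable per register,
calling the second one $\code{i}$, together with an instruction counter
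$\code{pc}$ and a Boolean $\code{beep}$. All of them are distinct from
$\code{k},\code{t},\code{u},\code{x}$. We use two classical, \emph{loop-free}
statements.
\begin{itemize}
\item $\code{init}_z$ sets $\code{pc}$ to the initial instruction and the first
register to $z$. It \emph{leaves $\code{i}$ unchanged} and clears the other
registers.
\item $\code{move}$ performs $\code{beep}:=(\code{pc}=\ell)$, where $\ell$ is
the marked instruction. It then executes one instruction, by a finite case
distinction on $\code{pc}$.
\end{itemize}

\subsection{From beeps to expectations}
This completes the definition of the programs in Figure~\ref{fig:programs}. Put
$f_{\code{u}}(s,\rho)\triangleq s(\code{u})$ and $2^{-\infty}\triangleq0$.

\begin{lemma}[Counting]\label{l:count}
For every beeping machine there is a constant $c>0$ such that, for all $z\in\N$
and all states $\sigma=(s,\rho)$, with $N=N(z,s(\code{i}))$,
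\begin{gather*}
\qwp_{\WAIT_z}(\one)(\sigma)=1-2^{-N},\qquad
\qwp_{\PAY_z}(f_{\code{u}})(\sigma)=N,\\
N\leq\edl_{\PAY_z}(\sigma)\leq c\,(N+2).
\end{gather*}
\end{lemma}

\subsection{Proof of Theorem~\ref{t:main}}
By Lemma~\ref{l:member}, only hardness remains. Fix a row of
Table~\ref{tab:main}, with standard problem $P$ and class $\Cl$, and let
$A\subseteq\N^2$ be any set in $\Cl$. Put $B=A$ if $\Cl$ is $\Sigma^0_1$ or
$\Pi^0_2$, and $B=\N^2\setminus A$ if $\Cl$ is $\Pi^0_1$ or $\Sigma^0_2$. Take
the machine that Lemma~\ref{l:beep} provides for $B$, using its second clause
when $\Cl$ is $\Sigma^0_1$ or $\Pi^0_1$.

Define $I_z$, an instance without its state, by the table below. It is
computable from $z$. The last column is read off Lemma~\ref{l:count}, with
$\sigma=(s,\rho)$ and $N=N(z,s(\code{i}))$.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}l@{\qquad}l}
\toprule
$P$ & $\Cl$ & $I_z$ & $(I_z,\sigma)\in P$ iff\\
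\midrule
$\Test{>}$              & $\Sigma^0_1$ & $(\WAIT_z,\one,0)$      & $N>0$\\
$\Test{\leq}$           & $\Pi^0_1$    & $(\WAIT_z,\one,0)$      & $N=0$\\
$\Test{\geq},\Test{=}$  & $\Pi^0_2$    & $(\WAIT_z,\one,1)$      & $N=\infty$\\
\textsc{Ast}            & $\Pi^0_2$    & $\WAIT_z$               & $N=\infty$\\
$\Test{<}$              & $\Sigma^0_2$ & $(\WAIT_z,\one,1)$      & $N<\infty$\\
$\Test{\neq\infty}$     & $\Sigma^0_2$ & $(\PAY_z,f_{\code{u}})$ & $N<\infty$\\
\textsc{Past}           & $\Sigma^0_2$ & $\PAY_z$                & $N<\infty$\\
\bottomrule
\end{tabular}
\end{center}
By the choice of the machine, in every case and for every state
$\sigma=(s,\rho)$,
\begin{equation}\label{eq:key}
(I_z,\sigma)\in P\iff(z,s(\code{i}))\in A .
\end{equation}

Let $D\subseteq\N$ be in $\Cl$, and take $A=D\times\N$. The variables of the
program do not depend on $z$, so we may fix one state $\sigma_0$.
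By~\eqref{eq:key}, the map $z\mapsto(I_z,\sigma_0)$ reduces $D$ to $P$.

Now let $D$ be in $\forall\Cl$, and take $A\in\Cl$ with
$D=\{z\mid\forall i.\ (z,i)\in A\}$. As $\sigma$ ranges over all states,
$s(\code{i})$ ranges over $\N$. By~\eqref{eq:key}, the map $z\mapsto I_z$
reduces $D$ to the universal version of $P$, thresholds being read as constant
functions. \qed

\section{Conclusion and future work}
We have derived all of Table~\ref{tab:main} from three short lemmas. The proof
also shows how little is needed for hardness: one qubit, the gate $\code{H}$,
the two fixed expectations $\one$ and $f_{\code{u}}$, and the constant
thresholds $0$ and $1$.

The paper~\cite{AMPP} contains a second, independent result, which we have not
reproved. Its Theorem~4 asserts that a problem $\textsc{Qinfer}$, on polynomial
upper bounds of degree $d\geq1$, is decidable. That statement needs an
amendment. Validity of its side conditions is defined over stores with values
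in $\N$, whereas the decision procedure lets the variables range over a real
closed field. Over $\N$, the problem is undecidable. Indeed, for polynomials
$p,p'$ with coefficients in $\N$, consider
\[
\If{p=p'}{\code{u}:=1}{\code{u}:=0}
\]
with post-expectation $f_{\code{u}}$, and assign the zero polynomial to the
conditional. The side conditions become $p=p'\vdash1\leq0$ and
$\neg(p=p')\vdash0\leq0$. They are valid exactly when $p=p'$ has no solution in
natural numbers, which is undecidable~\cite{Mat}. The decidability claim must
therefore be read as concerning the real relaxation. It would be useful to know
for which natural classes of programs this relaxation is exact.

\appendix

\section{Proof from Section~\ref{s:problems}}

\begin{proof}[of Lemma~\ref{l:member}]
A reduction step has at most two outcomes. These outcomes and their
probabilities are obtained by exact operations and zero tests on algebraic
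numbers. By induction, $\delta_n$ is a finite list of configurations with
algebraic entries and algebraic probabilities, computable from
$(\stm,\sigma,n)$.

Let $v$ be the quantity that the problem examines at $\sigma$. By
Definition~\ref{d:qwp}, $v=\sup_n v_n$ for algebraic numbers $v_n$ computable
from the instance, $\sigma$, and $n$. Let $a$ be the threshold at $\sigma$,
taking $a=1$ for almost-sure termination and $a=0$ when the condition is
$v<\infty$. For rational $r$, let $L(r)$ state that the following procedure
halts: compute $a$, then search for an $n$ with $v_n>a+r$. This is a
$\Sigma^0_1$ predicate of the instance, $\sigma$, and $r$. On legal instances
it holds exactly when $v>a+r$. Hence, with $r$ ranging over $\mathbb Q$,
\begin{align*}
v>a      &\iff L(0)                                  &&(\Sigma^0_1),\\
v\leq a  &\iff \neg L(0)                             &&(\Pi^0_1),\\
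v\geq a  &\iff \forall r<0.\ L(r)                    &&(\Pi^0_2),\\
v=a      &\iff \neg L(0)\wedge\forall r<0.\ L(r)     &&(\Pi^0_2),\\
v<a      &\iff \exists r<0.\ \neg L(r)               &&(\Sigma^0_2),\\
v<\infty &\iff \exists r.\ \neg L(r)                 &&(\Sigma^0_2).
\end{align*}
This covers the standard problems.

The codes of states of a program form a decidable set, since a matrix is a
density matrix exactly when it is Hermitian, has trace $1$, and has no negative
principal minor. Prefixing the formulas above with ``for all states $\sigma$''
therefore turns $\Cl$ into $\forall\Cl$. This covers the universal problems.
\qed
\end{proof}

\section{Proofs from Section~\ref{s:reduction}}

\begin{proof}[of Lemma~\ref{l:beep}]
Write $B=\{(z,i)\mid\forall j\,\exists m.\ \phi(z,i,j,m)\}$ with $\phi$
decidable. Starting from $j=m=0$, the machine repeats forever:
\begin{quote}
if $\phi(z,i,j,m)$ holds, increment $j$ and clear $m$; otherwise increment $m$.
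\end{quote}
The test is a terminating subroutine, run on copies of its arguments in freshly
cleared scratch registers. Mark the instruction that increments $j$ after a
successful test. Then $N(z,i)$ is the least $j$ that has no witness $m$, or
$\infty$ if every $j$ has one. This proves the first claim.

If $B\in\Sigma^0_1$, choose $\phi$ independent of $j$. For $(z,i)\notin B$,
already $j=0$ has no witness, so $N(z,i)=0$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:count}]
Consider one iteration of the loop in $\GEO$. After its first measurement, with
outcome $o$, the quantum state $\rho'$ satisfies $\rho'=M_o\rho'M_o$. Since
$M_oH^\dagger M_0HM_o=|\langle0|H|o\rangle|^2M_o=\frac12M_o$, the second
measurement returns $0$ with probability
\[
\mathrm{tr}(M_0H\rho'H^\dagger)
 =\mathrm{tr}(M_oH^\dagger M_0HM_o\,\rho')=\tfrac12,
\]
whatever happened earlier. So, for each $K\geq1$, the program $\GEO$ stops
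after exactly $K$ iterations with probability $2^{-K}$, leaving $\code{k}=K$
and $\code{t}=2^K$. These probabilities sum to $1$. The rest of either program
is classical, hence deterministic, and it simulates the machine on input
$(z,s(\code{i}))$.

\begin{itemize}
\item \textsc{Case} $\WAIT_z$. The variable $\code{k}$ decreases exactly at the
beeps. The run therefore terminates if and only if $K\leq N$, which has
probability $\sum_{1\leq K\leq N}2^{-K}=1-2^{-N}$.

\item \textsc{Case} $\PAY_z$. The run simulates $K$ moves and terminates. The
final value $u_K$ of $\code{u}$ is $2^K$ if the $K$-th move is a beep, and $0$
otherwise. Thus
\[
\qwp_{\PAY_z}(f_{\code{u}})(\sigma)=\sum_{K\geq1}2^{-K}u_K=N .
\]
The three loops of $\PAY_z$, including that of $\GEO$, have loop-free bodies
and are iterated $K$, $K$, and $u_K$ times. As $K\geq1$, the length of the run
lies between $u_K$ and $c\,(K+u_K)$, for a constant $c$ that depends only on
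the machine. Taking means and using $\sum_{K\geq1}K2^{-K}=2$ gives
$N\leq\edl_{\PAY_z}(\sigma)\leq c\,(N+2)$. \qed
\end{itemize}
\end{proof}

\end{document}
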